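\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\title{Optimal negative type for metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doust and Weston computed the $1$-negative type gap of a finite metric tree. We extend their inequality, with the best possible constant, to every exponent $p>0$ for which all trees on $n$ vertices have $p$-negative type. This range turns out to be $p\le 1+\log_2\frac{n-1}{n-2}$. Every $n$-point subset of a tree has $p$-negative type in the same range, and for $n\ge4$ the equilateral star is the only extremal space. We also prove that a tree with $L\ge3$ leaves, of any size, has strict $p$-negative type for $p=1+\frac{2}{\pi}\arcsin\frac{1}{L-1}$, and that this exponent is optimal.

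Finally we give a necessary and sufficient geometric condition for an arbitrary metric tree to have $p$-negative type for some $p>1$. This solves the problem, posed by Caffarelli, Doust and Weston, of classifying the countable metric trees of generalized roundness one.
\end{abstract}

\section{Introduction and Synopsis}

Tree metrics model descent in phylogenetics \cite{SS} and stand in for more complicated metrics in the design of algorithms \cite{FRT}. A tree that branches is never isometric to a subset of a Hilbert space, but a suitable power of its metric always is. By a theorem of Schoenberg \cite{Sch}, $(X,d^{p/2})$ embeds isometrically in a Hilbert space exactly when $(X,d)$ has $p$-negative type. (See Definition \ref{NT}.) The supremum of such $p$ is denoted by $\wp(X)$. Every metric tree satisfies $\wp(T)\ge1$, and our subject is how far above $1$ one can go.

Hjorth \textit{et al}.\ \cite{HLM} proved that the $1$-negative type of a finite metric tree is strict. Doust and Weston \cite{DW} measured this strictness by showing that the $1$-negative type gap equals $(\sum_e|e|^{-1})^{-1}$, where $|e|$ is the length of the edge $e$. They deduced that $\wp(T)\ge1+\zeta$ for some $\zeta>0$ depending on the edge lengths. For an unweighted tree on $n$ vertices their $\zeta$ has order $1/(n^4\ln n)$. Li and Weston \cite[Corollary 3.4]{LW} improved this to order $1/(nD\ln D)$, where $D$ is the diameter. For weighted trees both estimates degenerate as the edge lengths spread apart. Wolf \cite{Wolf} and S\'anchez \cite{San} have given matrix formulas for the gap and for $\wp$ of an individual finite space.

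We determine the optimal form of these results. For $n\ge3$ put
\[
p_n=1+\log_2\frac{n-1}{n-2},\qquad c(n,p)=\min\bigl\{1,\;(n-1)-(n-2)2^{p-1}\bigr\}.
\]
Theorem \ref{MAIN} states that if $T$ is a finite metric tree on $n$ vertices, $0<p\le p_n$ and $\sum_x\eta(x)=0$, then
\begin{equation}\label{ONE}
\frac{c(n,p)}{2}\Bigl(\sum_{e\in E(T)}|e|^{-p}\Bigr)^{-1}\Bigl(\sum_{x\in T}|\eta(x)|\Bigr)^2+\sum_{x,y\in T}d(x,y)^p\eta(x)\eta(y)\le0 .
\end{equation}
The case $p=1$ is the inequality of Doust and Weston. Neither the constant nor the range of $p$ can be enlarged. In particular $\wp(T)\ge p_n$, whatever the edge lengths.

For $p\ge1$ the proof applies to all finite subsets of trees, that is, to all finite additive metric spaces (Theorem \ref{ADD}). These were known to satisfy $\wp>1$ by Faver \textit{et al}.\ \cite{Fav}. They are also Ptolemaic, so recent theorems of Baker \textit{et al}.\ \cite{BHKL} and Ercan \cite{Erc} give the exponents $\log_23$, $\log_2\frac94$ and $1$ for $n=4,5,6$. The first of these is $p_4$, whereas $p_5=\log_2\frac83$ and $p_6=\log_2\frac52$.

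Our second result dispenses with the number of vertices. Theorem \ref{LEAVES} states that a finite metric tree with $L\ge3$ leaves has strict $q_L$-negative type, where
\[
q_L=1+\frac{2}{\pi}\arcsin\frac{1}{L-1},
\]
and that no larger exponent serves for all such trees. This gives the exact value of $\wp$ for many infinite trees. For three rays joined at a point it is $4/3$.

Our third result dispenses with finiteness. Caffarelli \textit{et al}.\ \cite{CDW} and Levy-Moore \textit{et al}.\ \cite{LNW} found several classes of countable trees with $\wp=1$, and \cite{CDW} asks for a complete classification. Theorem \ref{CLASS} provides one, for arbitrary edge lengths and for $\mathbb R$-trees. Roughly, $\wp(T)>1$ if and only if there is an $\alpha<1$ such that each ball of radius $R$ carries $O((1+R/\delta)^{\alpha})$ separate branches of length about $\delta$.

The paper is arranged as follows. Section 2 fixes terminology and expresses the negative type form of a tree through a family of variational problems. Sections 3, 4 and 5 prove the three results in turn, and are essentially independent of each other. Section 6 gives applications, including answers to two further questions from \cite{CDW}. Throughout, $\one_x$ is the indicator function of the point $x$.

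\section{Preliminaries on Negative Type and Potentials}

Negative type goes back to Menger and Schoenberg. Lennard \textit{et al}.\ \cite{LTW} identified $\wp(X)$ with Enflo's generalized roundness of $X$. The gap was introduced in \cite{DW}, and the following is an equivalent form of the definition given there.

\begin{defn}\label{NT}
Let $(X,d)$ be a metric space and let $p>0$. A finitely supported function $\eta:X\to\mathbb R$ is \emph{balanced} if $\sum\eta(x)=0$, and \emph{normalized} if in addition $\sum|\eta(x)|=2$. Put
\[
\gamma_p(\eta)=-\frac12\sum_{x,y\in X}d(x,y)^p\eta(x)\eta(y).
\]
\begin{enumerate}
\item[(a)] $X$ has \emph{$p$-negative type} if $\gamma_p(\eta)\ge0$ for all normalized $\eta$. It has \emph{strict} $p$-negative type if all these inequalities are strict.
\item[(b)] The \emph{$p$-negative type gap} $\Gamma_{X,p}$ is the infimum of $\gamma_p(\eta)$ over all normalized $\eta$.
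\end{enumerate}
\end{defn}

A space of $p$-negative type has strict $q$-negative type for all $0<q<p$ \cite{Sch,LW}. If $X$ is finite, the normalized functions form a compact set. The gap is then attained, and $\Gamma_{X,p}>0$ implies $\wp(X)>p$.

\begin{defn}
A \emph{finite metric tree} is the vertex set $T$ of a finite tree with positive edge lengths, under the path metric. A \emph{metric tree} is a metric space in which every finite subset lies in a subspace isometric to a finite metric tree. A metric space is \emph{additive} if all points $a,a',b,b'$ satisfy
\begin{equation}\label{FOUR}
d(a,a')+d(b,b')\le\max\{d(a,b)+d(a',b'),\;d(a,b')+d(a',b)\}.
\end{equation}
\end{defn}

Thus countable edge weighted trees and $\mathbb R$-trees are metric trees. Every subset of a metric tree is additive \cite{SS}.

\begin{notation}
Let $T$ be a finite metric tree with edge set $E(T)$. Let $\cT$ be the space obtained by filling in each edge $e$ with an interval of length $|e|$. Integrals over $\cT$ are taken with respect to length. Let $\cH$ be the space of real functions on $T$ modulo constants, extended linearly along the edges, with inner product $\langle\phi,\psi\rangle=\int_\cT\phi'\psi'$.
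\end{notation}

The \emph{potential} of a balanced function $\eta$ on $T$ is $\phi=-\frac12\sum_y\eta(y)d(\cdot,y)\in\cH$. It satisfies
\begin{equation}\label{POT}
\int_\cT\phi'f'=\sum_{x\in T}\eta(x)f(x)
\end{equation}
for every \emph{admissible} $f$, meaning that $f$ is continuous on $\cT$ and $C^1$ on each edge. Indeed, if $\eta=\one_a-\one_b$ then $\phi$ has slope $1$ along the geodesic from $b$ to $a$ and slope $0$ elsewhere, and the general case follows by linearity. Hence $\eta\mapsto\phi$ is a linear bijection onto $\cH$, and $\gamma_1(\eta)=\|\phi\|^2$.

For $t>0$ define operators $A_t$ and $K_t$ on $\cH$ by
\[
(A_t\phi)(x)=\frac t2\sum_{y\in T}\eta(y)e^{-d(x,y)/t}\quad(x\in T),\qquad K_t=I-A_t .
\]
By (\ref{POT}) they are self-adjoint, and $\langle A_t\phi,\phi\rangle=\frac t2\sum_{x,y}\eta(x)\eta(y)e^{-d(x,y)/t}$. A change of variable shows that there are constants $b_p>0$ such that, for all $r\ge0$,
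\begin{align}
r^p&=b_p\int_0^\infty(1-e^{-r/t})\,t^{p-1}\,dt&&(0<p<1),\label{SUB}\\
r^p&=b_p\int_0^\infty(e^{-r/t}-1+r/t)\,t^{p-1}\,dt&&(1<p<2).\notag
\end{align}
Substituting $r=d(x,y)$ gives
\begin{align}
\gamma_p(\eta)&=b_p\int_0^\infty\langle A_t\phi,\phi\rangle\,t^{p-2}\,dt&&(0<p<1),\label{INTA}\\
\gamma_p(\eta)&=b_p\int_0^\infty\langle K_t\phi,\phi\rangle\,t^{p-2}\,dt&&(1<p<2).\label{INTK}
\end{align}

The next lemma is a continuous form of the familiar fact that the inverse of the matrix $(e^{-d(x,y)/t})$ of a tree couples only adjacent vertices; compare \cite{BLP}.

\begin{lem}\label{VAR}
Let $\phi$ be the potential of $\eta$. For admissible $f$ put
\begin{align*}
H_t(f)&=\int_\cT\bigl(f'^2+t^{-2}f^2\bigr)-\frac1t\sum_{v\in T}(\deg v-2)f(v)^2,\\
J_t(f)&=\int_\cT\bigl((f'-\phi')^2+t^{-2}f^2\bigr)-\frac1t\sum_{v\in T}(\deg v-2)f(v)^2 .
\end{align*}
Then
\[
\langle A_t\phi,\phi\rangle=\max_f\Bigl\{2\sum_{x}\eta(x)f(x)-H_t(f)\Bigr\},\qquad\langle K_t\phi,\phi\rangle=\min_fJ_t(f).
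\]
In particular $A_t$ is positive semidefinite.
\end{lem}

\begin{proof}
Fix a vertex $y$ and take derivatives in the direction away from $y$. Then $\int_\cT(f^2)'=\sum_v(2-\deg v)f(v)^2-2f(y)^2$, so
\[
H_t(f)=\frac2tf(y)^2+\int_\cT(f'+f/t)^2\ge0 .
\]
The associated bilinear form therefore satisfies $H_t(f,e^{-d(\cdot,y)/t})=\frac2tf(y)$. Define $g=\frac t2\sum_y\eta(y)e^{-d(\cdot,y)/t}$ on all of $\cT$. Then $H_t(f,g)=\sum\eta(x)f(x)$ for every $f$, and $H_t(g)=\langle A_t\phi,\phi\rangle$. Hence $2\sum\eta(x)f(x)-H_t(f)=H_t(g)-H_t(f-g)$, which proves the first formula. The second follows because $J_t(f)=\|\phi\|^2-2\sum\eta(x)f(x)+H_t(f)$ by (\ref{POT}).
\end{proof}

We shall also need the identity, valid for $p>1$ and $r,x,y\ge0$,
\begin{equation}\label{DIFF}
(r+x+y)^p+r^p-(r+x)^p-(r+y)^p=p(p-1)\int_0^x\!\!\int_0^y(r+\xi+\xi')^{p-2}\,d\xi'\,d\xi .
\end{equation}

\section{Determining the Optimal Gap Inequality for a Finite Metric Tree}

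Our aim in this section is (\ref{ONE}). For $p\ge1$ we write $\eta$ as a positive combination of at most $n-1$ functions $\one_a-\one_b$, chosen by optimal transport, and bound the interaction of each two of them. The first lemma appears in Ercan \cite[Lemma 2.1]{Erc}; compare also \cite[Lemma 7.10]{BHKL}. We include a proof for completeness.

\begin{lem}\label{TWOSUM}
If $1\le p\le2$ and $x,y>0$, then $(x+y)^p-x^p-y^p\le(2^p-2)(xy)^{p/2}$. When $1<p<2$, equality holds only for $x=y$.
\end{lem}

\begin{proof}
We may take $x=e^a$ and $y=e^{-a}$ with $a\ge0$. Equality holds at $a=0$. The derivative of the left side with respect to $a$ is $-p(x+y)^pG(z)$, where $z=y/(x+y)\le\frac12$ and $G(z)=(1-z)^p-z^p-1+2z$. The function $G$ vanishes at $0$ and $\frac12$ and is concave between them, strictly so if $1<p<2$. Both claims follow.
\end{proof}

\begin{lem}\label{PAIR}
Let $1\le p\le2$. Let $a,b,a',b'$ be points of a metric space with $\ell=d(a,b)>0$, $\ell'=d(a',b')>0$ and $d(a,a')+d(b,b')\le d(a,b')+d(a',b)$. Then
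\[
d(a,a')^p+d(b,b')^p-d(a,b')^p-d(a',b)^p\le(2^p-2)(\ell\ell')^{p/2}.
\]
When $1<p<2$, equality forces $\ell=\ell'$ and $\{d(a,a'),d(b,b')\}=\{0,2\ell\}$.
\end{lem}

\begin{proof}
The case $p=1$ is the hypothesis, so let $p>1$. Write $u_1=d(a,a')$, $u_2=d(b,b')$, $v_1=d(a,b')$ and $v_2=d(a',b)$. By symmetry we may assume that $u_1\ge u_2$ and $v_1\ge v_2$.

Suppose that $u_1\le v_1$. If $u_2\le v_2$, the left side is at most $0$. Otherwise $v_2<u_2\le u_1\le v_1$ and $u_2-v_2\le v_1-u_1$, so it is at most $0$ by convexity.

Now suppose that $u_1>v_1$. Put $x=u_1-v_1$, $y=u_1-v_2$ and $r=v_1+v_2-u_1$. The triangle inequality gives $0<x\le\ell'$ and $0<y\le\ell$, and the hypothesis gives $u_2\le r$. So the left side is at most the quantity (\ref{DIFF}). This is nonincreasing in $r$, and its value at $r=0$ is bounded by Lemma \ref{TWOSUM}. If $p<2$, equality requires $r=0$ and $\ell'=x=y=\ell$. Then $u_2=0$ and $u_1=2\ell$.
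\end{proof}

\begin{notation}
For a finite metric space $X$ let $\Lambda_p(X)$ be the maximum of $\sum_{\{x,y\}\in F}d(x,y)^{-p}$ over all forests $F$ with vertices in $X$. Kruskal's algorithm \cite{Kru} uses only the order of the weights, so this maximum is attained at a minimum spanning tree. For a finite metric tree it follows that $\Lambda_p(T)=\sum_{e\in E(T)}|e|^{-p}$. An \emph{equilateral star} is a finite metric tree whose edges have a common vertex and a common length.
\end{notation}

\begin{thm}\label{ADD}
Let $X$ be an additive metric space with $n\ge3$ points and let $1\le p\le p_n$. Then
\[
\Gamma_{X,p}\ge\frac{(n-1)-(n-2)2^{p-1}}{\Lambda_p(X)} .
\]
If moreover $1<p<2$, equality holds if and only if $X$ is an equilateral star.
\end{thm}

\begin{proof}
Put $\rho=2^{p-1}-1$, so that the numerator is $1-(n-2)\rho\ge0$. Let $\eta$ be normalized. A \emph{plan} is a family of weights $w(a,b)\ge0$, indexed by the pairs with $\eta(a)>0>\eta(b)$, such that $\eta=\sum w(a,b)(\one_a-\one_b)$. The plans form a nonempty polytope. Choose an extreme point of it that minimizes the cost $\sum w(a,b)d(a,b)$.

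The pairs of positive weight form a forest. Otherwise they would contain an even cycle, around which we could add and subtract a small weight alternately, contrary to extremality. List these pairs as $(a_i,b_i)$, $1\le i\le k$, with weights $w_i$ and lengths $\ell_i=d(a_i,b_i)$. Then
\[
k\le n-1,\qquad\sum_iw_i=1,\qquad\sum_i\ell_i^{-p}\le\Lambda_p(X).
\]
Moving a little weight from $(a_i,b_i),(a_j,b_j)$ to $(a_i,b_j),(a_j,b_i)$ cannot lower the cost. So $\ell_i+\ell_j\le d(a_i,b_j)+d(a_j,b_i)$, and (\ref{FOUR}) yields
\[
d(a_i,a_j)+d(b_i,b_j)\le d(a_i,b_j)+d(a_j,b_i).
\]
Put $z_i=w_i\ell_i^{p/2}$. By Lemma \ref{PAIR},
\begin{align*}
\gamma_p(\eta)&=\sum_iz_i^2-\frac12\sum_{i\ne j}w_iw_j\bigl\{d(a_i,a_j)^p+d(b_i,b_j)^p-d(a_i,b_j)^p-d(a_j,b_i)^p\bigr\}\\
&\ge\sum_iz_i^2-\rho\sum_{i\ne j}z_iz_j\;\ge\;(1-(k-1)\rho)\sum_iz_i^2\;\ge\;(1-(n-2)\rho)\sum_iz_i^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $1=(\sum w_i)^2\le\Lambda_p(X)\sum z_i^2$. This proves the bound.

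Suppose that $1<p<2$ and that $\eta$ attains the bound. Then $k=n-1$, and equality holds in every application of Lemma \ref{PAIR}. So the pairs have a common length $\ell$, any two of them share a point, and their other two points are $2\ell$ apart. A forest whose edges meet pairwise is a star, so $X$ is an equilateral star.

Conversely, on a star with unit edges let $\eta$ equal $-1$ at the center and $1/(n-1)$ at each leaf. For every $p>0$,
\begin{equation}\label{STAR}
\gamma_p(\eta)=\frac{(n-1)-(n-2)2^{p-1}}{n-1},
\end{equation}
and $\Lambda_p=n-1$. So equality holds.
\end{proof}

\begin{rem}
If $\eta$ is positive at only one point, the plan is forced and additivity is not needed. The computation above then reduces to that of Ercan \cite[Theorem 3.1]{Erc}. Optimal transport and (\ref{FOUR}) are what allow us to treat every sign pattern.
\end{rem}

\begin{cor}\label{POINTS}
Every additive metric space $X$ with $n\ge3$ points satisfies $\wp(X)\ge p_n$. For $n\ge4$, equality holds if and only if $X$ is an equilateral star.
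\end{cor}

\begin{proof}
Apply Theorem \ref{ADD} with $p=p_n$. If $n\ge4$ and $X$ is not an equilateral star, then $\Gamma_{X,p_n}>0$ and so $\wp(X)>p_n$. For the star, (\ref{STAR}) is negative when $p>p_n$, in agreement with \cite[Theorem 5.6]{DW}.
\end{proof}

\begin{thm}\label{MAIN}
Let $T$ be a finite metric tree with $n\ge3$ vertices and let $0<p\le p_n$. Then
\[
\Gamma_{T,p}\ge c(n,p)\Bigl(\sum_{e\in E(T)}|e|^{-p}\Bigr)^{-1}.
\]
Equivalently, \textup{(\ref{ONE})} holds for all balanced $\eta$. For each such $n$ and $p$ the constant $c(n,p)$ is best possible. For $p>p_n$ some tree on $n$ vertices fails to have $p$-negative type.
\end{thm}

\begin{proof}
For $p\ge1$ everything follows from Theorem \ref{ADD} and (\ref{STAR}). Let $p<1$, so that $c(n,p)=1$, and let $\eta$ be normalized. Define $r_v$ by $1/r_v=\sum_{e\ni v}1/|e|$.

Fix $t>0$ and let $f$ be admissible with $f''=f/t^2$ on each edge. If $f$ has the values $a,b$ at the ends of $e$ and $\lambda=|e|/t$, then
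\[
\int_e\bigl(f'^2+t^{-2}f^2\bigr)=\frac{(a^2+b^2)\cosh\lambda-2ab}{t\sinh\lambda}\le\frac{a^2+b^2}{t}\Bigl(1+\frac{2}{e^{\lambda}-1}\Bigr).
\]
Since $\lambda/(e^\lambda-1)$ is decreasing and $|e|\ge r_v$ for $e\ni v$, we have
\[
\sum_{e\ni v}\frac1{e^{|e|/t}-1}\le\sum_{e\ni v}\frac{r_v}{|e|}\cdot\frac1{e^{r_v/t}-1}=\frac1{e^{r_v/t}-1}.
\]
Therefore $H_t(f)\le\frac2t\sum_vf(v)^2/(1-e^{-r_v/t})$. With the vertex values $f(v)=\frac t2(1-e^{-r_v/t})\eta(v)$, Lemma \ref{VAR} gives
\[
\langle A_t\phi,\phi\rangle\ge\frac t2\sum_v(1-e^{-r_v/t})\eta(v)^2 .
\]
By (\ref{SUB}) and (\ref{INTA}), $2\gamma_p(\eta)\ge\sum_vr_v^p\eta(v)^2$. Also $r_v^{-p}\le\sum_{e\ni v}|e|^{-p}$, because $p<1$. Hence
\[
4=\Bigl(\sum_v|\eta(v)|\Bigr)^2\le\sum_vr_v^p\eta(v)^2\sum_vr_v^{-p}\le4\gamma_p(\eta)\sum_e|e|^{-p}.
\]
For sharpness, give one edge length $\ve$ and the others length $1$. Then $\Gamma_{T,p}\le\ve^p$, so $\Gamma_{T,p}\sum_e|e|^{-p}\le1+(n-2)\ve^p$. Let $\ve\to0$.
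\end{proof}

\section{Determining the Optimal Exponent for a Given Number of Leaves}

We first treat symmetric functions on symmetric trees, using the Mellin transform as in the classical theory of Hilbert's inequality. Lemma \ref{VAR} will then reduce every tree to this case. Throughout the section $L\ge3$, so that $1<q_L<2$.

\begin{defn}
An \emph{$L$-spider} is a finite metric tree formed by joining $L$ copies of a weighted path, called \emph{legs}, at a common initial vertex. A function $\phi$ on it is \emph{radial} if it depends only on the distance from this vertex. The \emph{slope} of $\phi$ is its outward derivative along a leg, regarded as a step function $u$ on $(0,\infty)$ that vanishes beyond the end of the leg.
\end{defn}

\begin{lem}\label{SPIDER}
Let $1<p<2$.
\begin{enumerate}
\item[(a)] If $p\le q_L$, then $\gamma_p(\eta)>0$ for every nonzero balanced $\eta$ with radial potential on an $L$-spider.
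\item[(b)] If $p>q_L$, then some $L$-spider with unit edges fails to have $p$-negative type.
\end{enumerate}
\end{lem}

\begin{proof}
Let the potential of $\eta$ be radial with slope $u$. Then $\eta=\sum_eu_e(\one_{e^+}-\one_{e^-})$, where $e^+$ and $e^-$ are the outer and inner ends of $e$, and $u_e$ is the slope on $e$. Writing the mixed differences of $|x-y|^p$ and $(x+y)^p$ as double integrals, we get $\gamma_p(\eta)=\frac12Lp(p-1)Q(u)$, where $\sigma=2-p$ and
\[
Q(u)=\int_0^\infty\!\!\int_0^\infty\bigl\{|x-y|^{-\sigma}-(L-1)(x+y)^{-\sigma}\bigr\}u(x)u(y)\,dx\,dy .
\]
Substitute $x=e^a$, $y=e^b$ and put $v(a)=e^{ap/2}u(e^a)\in L^2(\mathbb R)$. Then
\[
Q(u)=\iint\bigl\{k_-(a-b)-(L-1)k_+(a-b)\bigr\}v(a)v(b)\,da\,db,
\]
where $k_-(a)=|2\sinh\frac a2|^{-\sigma}$ and $k_+(a)=(2\cosh\frac a2)^{-\sigma}$. Both kernels are integrable. With $z=\sigma/2+i\xi$, their Fourier transforms are the beta integrals
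\begin{align*}
\widehat k_+(\xi)&=\int_0^\infty x^{z-1}(1+x)^{-\sigma}dx=\mathrm B(z,\bar z)>0,\\
\widehat k_-(\xi)&=\int_0^\infty x^{z-1}|1-x|^{-\sigma}dx=\mathrm B(z,1-\sigma)+\mathrm B(\bar z,1-\sigma).
\end{align*}
Euler's reflection formula gives $\mathrm B(z,1-\sigma)=\mathrm B(z,\bar z)\sin(\pi\bar z)/\sin(\pi\sigma)$. Hence $\widehat k_-(\xi)/\widehat k_+(\xi)=\cosh(\pi\xi)/\cos(\pi\sigma/2)$, and Plancherel's theorem yields
\begin{equation}\label{MELLIN}
Q(u)=\frac1{2\pi}\int_{\mathbb R}\Bigl\{\frac{\cosh\pi\xi}{\sin(\pi(p-1)/2)}-(L-1)\Bigr\}\,\widehat k_+(\xi)\,|\widehat v(\xi)|^2\,d\xi .
\end{equation}
If $p\le q_L$, the expression in braces is positive for $\xi\ne0$. This proves (a).

If $p>q_L$, it is negative near $\xi=0$, so the right side of (\ref{MELLIN}) is negative for some real $v\in L^2(\mathbb R)$. This quadratic form is continuous on $L^2(\mathbb R)$, and the functions $v$ that come from step functions $u$ with rational break points are dense. So $Q(u)<0$ for one such $u$. After a dilation its break points are integers, which proves (b).
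\end{proof}

\begin{lem}\label{PATHS}
Let $T$ be a finite metric tree with $L$ leaves. There are weights $w_P\ge0$ on the geodesics $P$ from vertices of degree at least $3$ to leaves such that:
\begin{enumerate}
\item[(a)] the geodesics starting at $v$ have total weight $\frac{L}{L-2}(\deg v-2)$;
\item[(b)] the geodesics ending at a given leaf have total weight $1$;
\item[(c)] the geodesics containing a given edge $e$ have total weight $w(e)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_v(\deg v-2)=-2$, the supplies in (a) add up to $L$, as do the demands in (b). Among the weights that satisfy (a) and (b), choose ones that minimize $\sum w_P|P|$, where $|P|$ is the length of $P$. No two geodesics of positive weight cross an edge in opposite directions, since exchanging their destinations would lower the cost. So $w(e)$ is the absolute difference between supply and demand on one side of $e$.

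Suppose that this side contains $j$ leaves of $T$, where $1\le j\le L-1$. The sum of $\deg v-2$ over all its vertices is $-1$, so the sum over those of degree at least $3$ is $j-1$. Thus
\[
w(e)=\Bigl|\frac{L(j-1)}{L-2}-j\Bigr|=\frac{|2j-L|}{L-2}\le1 .\qedhere
\]
\end{proof}

\begin{thm}\label{LEAVES}
Every finite metric tree with $L\ge3$ leaves has strict $q_L$-negative type. For each $p>q_L$, some unweighted tree with $L$ leaves fails to have $p$-negative type.
\end{thm}

\begin{proof}
The second statement is Lemma \ref{SPIDER}(b). For the first, let $p=q_L$ and let $\eta\ne0$ be balanced with potential $\phi$. For each geodesic $P=[v,z]$ in Lemma \ref{PATHS}, join $L$ copies of $P$ at $v$ to form an $L$-spider. Copying $\phi|_P$ to every leg gives a radial function $\phi_P$, which is the potential of some $\eta_P$. Let $J_t^P$ and $K_t^P$ denote $J_t$ and $K_t$ for this spider and this potential.

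Fix $t>0$ and let $f$ minimize $J_t$ on $\cT$. Copying $f|_P$ to every leg gives an admissible function $f_P$ with
\[
\frac1LJ_t^P(f_P)=\int_P\bigl((f'-\phi')^2+t^{-2}f^2\bigr)-\frac{L-2}{Lt}f(v)^2+\frac1tf(z)^2 .
\]
Multiply by $w_P$ and sum over $P$. By parts (a) and (b) of Lemma \ref{PATHS}, the vertex terms add up to exactly those of $J_t(f)$. Hence
\begin{equation}\label{SPLIT}
J_t(f)=\frac1L\sum_Pw_PJ_t^P(f_P)+\sum_e(1-w(e))\int_e\bigl((f'-\phi')^2+t^{-2}f^2\bigr).
\end{equation}
The last sum is nonnegative by part (c). So Lemma \ref{VAR} gives $\langle K_t\phi,\phi\rangle\ge\frac1L\sum_Pw_P\langle K_t^P\phi_P,\phi_P\rangle$. Integrating by means of (\ref{INTK}) and applying Lemma \ref{SPIDER}(a), we obtain
\[
\gamma_p(\eta)\ge\frac1L\sum_Pw_P\gamma_p(\eta_P)\ge0 .
\]
Choose an edge $e$ on which $\phi'\ne0$. If $w(e)>0$, then $\eta_P\ne0$ for some $P$ of positive weight, and the second inequality is strict. If $w(e)=0$, then $e$ contributes a positive amount to the last sum in (\ref{SPLIT}) for every $t$, and the first inequality is strict.
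\end{proof}

\section{Determining the Metric Trees of Generalized Roundness One}

We now drop all restrictions on the size of the tree. Large stars and long combs both force $\wp$ towards $1$, and the next definition isolates what they have in common.

\begin{defn}\label{FAN}
Let $\delta>0$ and $R\ge0$. A \emph{$(\delta,R)$-fan} of size $N$ in a metric space is a family of pairs $(x_i,y_i)$, $1\le i\le N$, such that $\delta<d(x_i,y_i)\le2\delta$ and, for $i\ne j$,
\[
d(x_i,x_j)\le R,\qquad d(y_i,y_j)=d(y_i,x_i)+d(x_i,x_j)+d(x_j,y_j).
\]
The space is \emph{$(M,\alpha)$-sparse} if, for all $\delta$ and $R$, every $(\delta,R)$-fan has size at most $M(1+R/\delta)^\alpha$.
\end{defn}

That sparseness is necessary follows from a computation like the one made for combs in \cite[Section 4]{CDW}.

\begin{lem}\label{NEC}
A metric space of $p$-negative type, $1<p<2$, is $\bigl(\frac{17}{p-1},\,2-p\bigr)$-sparse.
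\end{lem}

\begin{proof}
In a fan we also have $d(x_i,y_j)=d(x_i,x_j)+d(x_j,y_j)$, by the triangle inequality. For $\eta=\sum_i(\one_{y_i}-\one_{x_i})$, identity (\ref{DIFF}) therefore gives
\[
0\le\gamma_p(\eta)\le N(2\delta)^p-\frac{p(p-1)}2N(N-1)\delta^2(R+4\delta)^{p-2}.
\]
Hence $N-1\le\frac{2^{p+1}}{p(p-1)}(4+R/\delta)^{2-p}\le\frac{16}{p-1}(1+R/\delta)^{2-p}$.
\end{proof}

For the converse we show that $K_t$ is small on functions that vary at scales below $t$, and close to the identity on functions that vary at scales above $t$. These are estimates of Jackson and Bernstein type, and we combine them in the manner customary in approximation theory \cite[Chapter 7]{DeV}.

\begin{notation}
In the next three lemmas $T$ is an $(M,\alpha)$-sparse finite metric tree with $0<\alpha<1$. The letter $C$ denotes constants that depend only on $M$ and $\alpha$. For a vertex $z$ and an edge $e$, let $d(z,e)$ be the distance from $z$ to the nearer end of $e$. Put $m_R(e)=\min\{|e|,R^2/|e|\}$. A \emph{flag} is a pair $(e,x)$ in which $x$ is an end of the edge $e$.
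\end{notation}

\begin{lem}\label{COUNT}
Let $z\in T$ and $R>0$. The edges with $d(z,e)\le R$ can be partitioned into geodesics $P$ directed away from $z$, each of which is either \emph{inner} (it lies within distance $R$ of $z$) or \emph{crossing} (it is a single edge whose far end does not), so that
\begin{equation}\label{PIECES}
\sum_{|P|\le r}|P|\le Cr(R'/r)^\alpha,\qquad\#\{P:r<|P|\le R'\}\le C(R'/r)^\alpha
\end{equation}
whenever $r>0$ and $R'\ge\max\{r,R\}$. Moreover, for every vertex $z$ and every edge $g$,
\begin{equation}\label{MASS}
\sum_{e:\,d(z,e)\le R}m_R(e)\le CR,\qquad\sum_{\text{\textup{flags} }(e,x):\,d(x,g)\le R}m_R(e)\le CR .
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be the subtree formed by the vertices within distance $R$ of $z$. We use the standard greedy decomposition of $B$ into long paths. Put $B_0=\{z\}$. As long as $B_{i-1}\ne B$, choose $y_i\in B$ farthest from $B_{i-1}$, let $P_i$ be the geodesic from $B_{i-1}$ to $y_i$, and put $B_i=B_{i-1}\cup P_i$. These are the inner geodesics. The remaining edges are crossing.

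Fix $\delta>0$ and let $I=\{i:\delta<|P_i|\le2\delta\}$. For $i\in I$ let $x_i$ be the last vertex of $P_i$ that either is its initial vertex or lies on $[z,y_j]$ for some $j\in I\setminus\{i\}$. If $x_i$ is not the initial vertex, then $x_i\notin B_{i-1}$ and so $j>i$. The choice of $y_i$ and the fact that $x_i\in B_{j-1}$ then give
\[
d(x_i,y_i)\ge d(x_i,y_j)\ge|P_j|>\delta .
\]
Thus $\delta<d(x_i,y_i)\le2\delta$ in all cases. For distinct $i,j\in I$, the geodesics $[z,y_i]$ and $[z,y_j]$ separate no later than $x_i$ and $x_j$. So the pairs $(x_i,y_i)$, $i\in I$, form a $(\delta,2R)$-fan.

The crossing edges with length in $(\delta,2\delta]$ also form a $(\delta,2R)$-fan, since none of them lies beyond another. Hence at most $2M(1+2R/\delta)^\alpha$ members of the partition have length in $(\delta,2\delta]$. Summing over $\delta=2^kr$ and using $0<\alpha<1$, we get (\ref{PIECES}).

In the first sum in (\ref{MASS}), the members of length at most $R$ contribute at most $CR$ by (\ref{PIECES}). The others are single edges, and at most $C$ of them have length in each interval $(2^kR,2^{k+1}R]$, $k\ge0$. They too contribute at most $CR$. The second estimate in (\ref{MASS}) follows by applying the first at both ends of $g$.
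\end{proof}

\begin{lem}\label{FINE}
Let $0<s\le t$. Suppose that every vertex is within distance $s$ of a set $S\subseteq T$, and that $\phi$ is constant on $S$. Then $\|K_t\phi\|^2\le C(s/t)^{(1-\alpha)/2}\|\phi\|^2$.
\end{lem}

\begin{proof}
We may assume that $\phi=0$ on $S$. Put
\[
r=\sqrt{st},\qquad\kappa=(s/t)^{(1-\alpha)/2},\qquad\ve_e=\int_e\phi'^2 .
\]

\emph{Step 1: long edges.} The Cauchy--Schwarz inequality along a shortest geodesic from a vertex $x$ to $S$ gives
\begin{equation}\label{POINC}
\phi(x)^2\le s\sum_{g:\,d(x,g)\le s}\ve_g .
\end{equation}
Using this and (\ref{MASS}) with radius $r\ge s$, we find that
\[
\sum_{|e|>r}\ve_e\le\sum_{(e,x):\,|e|>r}\frac{2\phi(x)^2}{|e|}\le\frac{2s}{r^2}\sum_g\ve_g\sum_{(e,x):\,d(x,g)\le r}m_r(e)\le\frac{Cs}{r}\|\phi\|^2\le C\kappa\|\phi\|^2 .
\]
Put $w_e=\ve_e$ if $|e|>r$ and $w_e=\kappa\ve_e$ otherwise. Then $\ve_e\le w_e/\kappa$ for all $e$, and $\sum_ew_e\le C\kappa\|\phi\|^2$. It remains to prove that $\|K_t\phi\|^2\le C\sum_ew_e$.

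\emph{Step 2: integrals over branches.} For a flag $(e,x)$, let $\cT_{e,x}$ be the component containing $x$ when the interior of $e$ is removed from $\cT$. On it take derivatives away from $x$, and put
\[
\Sigma(R)=\int_{\cT_{e,x}\cap\{d(x,\cdot)\le R\}}\phi',\qquad U_{e,x}=\int_{\cT_{e,x}}e^{-d(x,\cdot)/t}\phi'=\int_0^\infty\Sigma(R)\,e^{-R/t}\,\frac{dR}t .
\]
Write $R'=\max\{R,t\}$ and $W=\sum_{d(x,g)\le2R'}w_g$. We claim that
\begin{equation}\label{BRANCH}
\Sigma(R)^2\le Ct(R'/t)^2W .
\end{equation}
Apply Lemma \ref{COUNT} with center $x$ and radius $R$. Divide the geodesics $P$ that lie in $\cT_{e,x}$ into three classes, and consider the square of the contribution of each class to $\Sigma(R)$.
\begin{enumerate}
\item[(a)] \emph{Those with $|P|\le r$.} By (\ref{PIECES}) their total length is at most $Cr(R'/r)^\alpha=Ct(R'/t)^\alpha\kappa$. By the Cauchy--Schwarz inequality the square is at most $Ct(R'/t)^\alpha W$.
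\item[(b)] \emph{Crossing edges $g$ with $|g|>r$.} Each contributes at most $\min\{1,R'/|g|\}(|g|\ve_g)^{1/2}=(m_{R'}(g)w_g)^{1/2}$ in absolute value. By (\ref{MASS}) the square is at most $CR'W$.
\item[(c)] \emph{Inner geodesics with $|P|>r$.} There are at most $C(R'/r)^\alpha$ of them. Each contributes the difference of the values of $\phi$ at its ends, which by (\ref{POINC}) is at most $2(sW/\kappa)^{1/2}$ in absolute value. The square is at most $C(R'/r)^{2\alpha}sW/\kappa=Ct(R'/t)^{2\alpha}\kappa W$.
\end{enumerate}
This proves (\ref{BRANCH}). Jensen's inequality, (\ref{MASS}) and the bound $m_t\le m_{2R'}$ now give
\begin{align}
\sum_{(e,x)}m_t(e)U_{e,x}^2&\le Ct\int_0^\infty(R'/t)^2\Bigl(\sum_gw_g\sum_{(e,x):\,d(x,g)\le2R'}m_t(e)\Bigr)e^{-R/t}\,\frac{dR}t\notag\\
&\le Ct^2\sum_gw_g\int_0^\infty(R'/t)^3e^{-R/t}\,\frac{dR}t\;\le\;Ct^2\sum_gw_g .\label{USUM}
\end{align}

\emph{Step 3: the increments of $K_t\phi$.} By (\ref{POT}), $(A_t\phi)(x)=-\frac12\int_\cT e^{-d(x,\cdot)/t}\phi'$, with derivatives taken away from $x$. Let $e$ have ends $x$ and $y$, and put $\lambda=|e|/t$ and $\Delta=\phi(y)-\phi(x)$. Splitting the integral over $\cT_{e,x}$, $e$ and $\cT_{e,y}$ gives
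\[
-2(A_t\phi)(x)=U_{e,x}+\frac{1-e^{-\lambda}}\lambda\Delta+e^{-\lambda}U_{e,y}.
\]
Together with the corresponding formula at $y$, this yields
\[
(K_t\phi)(y)-(K_t\phi)(x)=\Bigl(1-\frac{1-e^{-\lambda}}\lambda\Bigr)\Delta+\frac{1-e^{-\lambda}}2\,(U_{e,y}-U_{e,x}).
\]
Both coefficients lie between $0$ and $\min\{1,\lambda\}$. We have $\min\{1,\lambda\}^2/|e|=m_t(e)/t^2$. We also have $\min\{1,\lambda\}^2\ve_e\le w_e$, since $\lambda^2\le s/t\le\kappa$ when $|e|\le r$. Squaring, dividing by $|e|$ and summing over $e$, we obtain
\[
\|K_t\phi\|^2\le C\sum_ew_e+Ct^{-2}\sum_{(e,x)}m_t(e)U_{e,x}^2 .
\]
By (\ref{USUM}) this is at most $C\sum_ew_e$.
\end{proof}

Call a set \emph{$s$-separated} if its distinct points are at least $s$ apart. For $S\subseteq T$ let $V(S)\subseteq\cH$ consist of the potentials of the balanced functions supported in $S$. By (\ref{POT}), $V(S)^\perp$ consists of the functions that are constant on $S$.

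\begin{lem}\label{COARSE}
We have $\|A_t\|\le C$ for all $t>0$. If $t\le s$, $S$ is $s$-separated and $\phi\in V(S)$, then $\|A_t\phi\|^2\le C(t/s)\|\phi\|^2$.
\end{lem}

\begin{proof}
Let $t,s,S,\phi$ be as stated, and let $\phi$ be the potential of $\eta$. Let $z\in S$ and $R\ge s$. For the other points $x\in S$ with $d(x,z)\le R$, the open initial segments of length $s/2$ of the geodesics $[x,z]$ are disjoint. By (\ref{MASS}) there are at most $CR/s$ such points. Hence $\sum_{x\in S}e^{-d(z,x)/t}\le C$, and so
\[
\langle A_t\phi,\phi\rangle\le Ct\sum_x\eta(x)^2 .
\]
For $x\in S$ define $\tau_x=\max\{0,1-2d(x,\cdot)/s\}$ on $T$. Then $\|\tau_x\|^2\le4s^{-2}\sum_{d(x,e)\le s}m_s(e)\le C/s$. The $\tau_x$ have disjoint supports in $T$, so at most two of them are nonconstant on any edge. Thus $\psi=\sum_x\eta(x)\tau_x$ satisfies $\|\psi\|^2\le Cs^{-1}\sum\eta(x)^2$. Since $\sum\eta(x)^2=\langle\phi,\psi\rangle\le\|\phi\|\|\psi\|$, we get $\sum\eta(x)^2\le Cs^{-1}\|\phi\|^2$. Therefore
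\begin{equation}\label{BERN}
\langle A_t\phi,\phi\rangle\le C(t/s)\|\phi\|^2 .
\end{equation}

Now let $S'$ be a maximal $t$-separated set. The quadratic form of $A_t$ is bounded by $C\|\cdot\|^2$ on $V(S')$ by (\ref{BERN}), and on $V(S')^\perp$ by Lemma \ref{FINE} with $s=t$. As $A_t$ is positive semidefinite, it follows that $\|A_t\|\le C$. Finally $\|A_t\phi\|^2\le\|A_t\|\langle A_t\phi,\phi\rangle$, and (\ref{BERN}) completes the proof.
\end{proof}

\begin{thm}\label{CLASS}
A metric tree $T$ satisfies $\wp(T)>1$ if and only if it is $(M,\alpha)$-sparse for some $M<\infty$ and some $\alpha\in(0,1)$. In that case $T$ has strict $(1+\zeta)$-negative type for a number $\zeta>0$ that depends only on $M$ and $\alpha$. Otherwise $\wp(T)=1$.
\end{thm}

\begin{proof}
We always have $\wp(T)\ge1$, and Lemma \ref{NEC} shows that sparseness is necessary for $\wp(T)>1$. Suppose that $T$ is $(M,\alpha)$-sparse. This property passes to subspaces and $\zeta$ will depend only on $M$ and $\alpha$, so we may assume that $T$ is a finite metric tree.

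Working downwards in $k\in\mathbb Z$, choose maximal $2^k$-separated sets $S_k$ with $S_{k+1}\subseteq S_k$. Then $S_k$ is a single point for large $k$, and $S_k=T$ for large negative $k$. So $\cH$ is the orthogonal sum of the spaces $\cH_k=V(S_k)\cap V(S_{k+1})^\perp$. Let $\eta\ne0$ be balanced, and write its potential as $\phi=\sum\phi_k$ with $\phi_k\in\cH_k$.

For $t>0$ let $\Pi_t$ be the orthogonal projection onto the sum of the $\cH_k$ with $2^k\ge t$. Put
\[
D_t=K_t-\Pi_t,\qquad\beta=\frac{1-\alpha}8,\qquad\omega_k(t)=\min\{2^k/t,\;t/2^k\}^\beta .
\]
We claim that $\|D_t\phi_k\|\le C\omega_k^2\|\phi_k\|$. If $t\le2^k$, then $D_t\phi_k=-A_t\phi_k$ and Lemma \ref{COARSE} applies with $s=2^k$. If $t\ge2^{k+1}$, then $D_t\phi_k=K_t\phi_k$ and Lemma \ref{FINE} applies with $s=2^{k+1}$. In the remaining case the bound $\|A_t\|\le C$ suffices.

Since $D_t$ is self-adjoint, the claim gives
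\[
|\langle D_t\phi_j,\phi_k\rangle|\le C\min\{\omega_j,\omega_k\}^2\|\phi_j\|\|\phi_k\|\le C\omega_j\omega_k\|\phi_j\|\|\phi_k\| .
\]
Sum over $j$ and $k$. By the Cauchy--Schwarz inequality and the bound $\sum_k\omega_k\le C$, there is a constant $C_0=C_0(M,\alpha)\ge1$ with
\[
\langle K_t\phi,\phi\rangle\ge\sum_{2^k\ge t}\|\phi_k\|^2-C_0\sum_k\omega_k(t)\|\phi_k\|^2 .
\]
Put $\zeta=\beta/(4C_0)$. Then
\[
\int_0^{2^k}t^{\zeta-1}dt=\frac{2^{k\zeta}}\zeta,\qquad\int_0^\infty\omega_k(t)\,t^{\zeta-1}dt=2^{k\zeta}\Bigl(\frac1{\beta+\zeta}+\frac1{\beta-\zeta}\Bigr)\le\frac{3\cdot2^{k\zeta}}\beta .
\]
By (\ref{INTK}),
\[
\gamma_{1+\zeta}(\eta)\ge b_{1+\zeta}\Bigl(\frac1\zeta-\frac{3C_0}\beta\Bigr)\sum_k2^{k\zeta}\|\phi_k\|^2>0 .\qedhere
\]
\end{proof}

\begin{rem}
Unlike $p_n$ and $q_L$, the number $\zeta$ produced by this proof is not claimed to be optimal.
\end{rem}

\section{Applications to Infinite Trees}

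Theorem \ref{LEAVES} determines $\wp$ for every unweighted tree without leaves. Recall that the \emph{ends} of such a tree correspond to the rays issuing from a fixed vertex. If there are just two ends, the tree is $\mathbb Z$ and $\wp=2$.

\begin{cor}\label{ENDS}
Let $T$ be an unweighted tree with no leaves. If $T$ has exactly $L$ ends, $3\le L<\infty$, then $\wp(T)=q_L$. If it has infinitely many ends, then $\wp(T)=1$. The $\mathbb R$-tree formed by joining $L\ge3$ copies of $[0,\infty)$ at $0$ also has $\wp=q_L$.
\end{cor}

\begin{proof}
If there are $L$ ends, each finite subtree has at most $L$ leaves, because its leaves can be continued to distinct ends. Since $q_L$ decreases with $L$, and paths have $2$-negative type, Theorem \ref{LEAVES} gives $\wp(T)\ge q_L$.

Conversely, let $r_1,\dots,r_L$ be distinct rays from one vertex. For $i\ne j$ the difference $d(r_i(a),r_j(b))-(a+b)$ is bounded. Given an $L$-spider with unit edges, send the vertex at height $a$ on its $i$th leg to $r_i(Na)$. After division by $N$, the distances between the images converge to those of the spider as $N\to\infty$. So the spider has $p$-negative type whenever $T$ does. (This is an instance of the local representation principle of \cite{LNW}.) Lemma \ref{SPIDER}(b) gives $\wp(T)\le q_L$. With infinitely many ends this holds for all $L$, and $q_L\to1$. The same arguments apply to the $\mathbb R$-tree.
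\end{proof}

The statement about infinitely many ends is already contained in \cite[Section 3]{CDW}. Section 2 of that paper considers the infinite unweighted rooted tree in which each vertex of depth $j$ has $d_j$ children, $1\le d_j<\infty$. It proves that $\wp=1$ if $d_j>1$ for infinitely many $j$, and asks whether the converse holds. It does. If only finitely many $d_j$ exceed $1$, then each finite subtree has at most $1+\prod_jd_j$ leaves, so $\wp>1$ by Theorem \ref{LEAVES}.

The case of bounded degree and infinitely many leaves is left open at the end of \cite[Section 3]{CDW}. The next example shows that both behaviors occur there.

\begin{example}[Combs]\label{COMB}
For $S\subseteq\mathbb N$ let $C_S$ be the unweighted tree obtained from the path $\mathbb N$ by attaching one pendant edge, or \emph{tooth}, at each point of $S$. It is shown in \cite{CDW} that $\wp(C_S)=1$ when $S$ has bounded gaps.
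\end{example}

\begin{cor}
We have $\wp(C_S)>1$ if and only if there are $M<\infty$ and $\alpha\in(0,1)$ such that $|S\cap I|\le M|I|^\alpha$ for every interval $I$ of integers.
\end{cor}

\begin{proof}
The teeth attached along $I$ form a $(\frac12,|I|)$-fan, so the condition is necessary. Conversely, consider any $(\delta,R)$-fan. If $[x_i,y_i]$ crosses an edge of the path $\mathbb N$ from left to right, then all the other pairs lie to the left of that edge. So at most one pair does this, and likewise at most one crosses from right to left. The remaining pairs are distinct teeth attached along an interval of at most $R+1$ integers, and they can occur only if $\delta<1$. Thus $C_S$ is $(M+2,\alpha)$-sparse, and Theorem \ref{CLASS} applies.
\end{proof}

For instance, the comb with teeth at the squares has $\wp>1$. The comb with teeth at the primes has $\wp=1$, by Chebyshev's estimate. Our last example shows a threshold for weighted trees.

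\begin{example}[Geometric edge lengths]
Let $b\ge2$ be an integer and let $\lambda>0$. Let $T_{b,\lambda}$ be the infinite rooted tree in which each vertex has $b$ children and the edges between depths $k-1$ and $k$ have length $\lambda^k$.
\end{example}

\begin{cor}
We have $\wp(T_{b,\lambda})>1$ if and only if $b\lambda<1$.
\end{cor}

\begin{proof}
If $b\lambda\ge1$, the $b^k$ edges between depths $k-1$ and $k$ form a fan with $\delta=\lambda^k/2$ and $R/\delta\le4b^k$. So the tree is not sparse for any $\alpha<1$.

If $b\lambda<1$, write $b=\lambda^{-\alpha}$ with $0<\alpha<1$. In a $(\delta,R)$-fan of size $N\ge2$, the distances between the $y_i$ lie in $(2\delta,D]$, where $D=R+4\delta$. Let $k\ge0$ be least with $\lambda^{k+1}\le D$, and let $m\ge k$ be least with $\lambda^{m+1}\le(1-\lambda)\delta$. All the $y_i$ lie in the subtree rooted at one vertex of depth $k$, and a subtree rooted at depth $m$ contains at most one of them. Hence
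\[
N\le2b^{m-k}\le2\Bigl(\frac{D}{\lambda(1-\lambda)\delta}\Bigr)^\alpha,
\]
and Theorem \ref{CLASS} applies.
\end{proof}

\end{document}
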